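\documentclass[11pt]{amsart}
\usepackage{amssymb, mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\bv}{\mathbf v}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[A direct proof of convergence of Kac--Moody Eisenstein series]{A direct proof of convergence of \\ Kac--Moody Eisenstein series \\ over a function field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that the Borel Eisenstein series on a symmetrizable Kac--Moody group over a function field converges at every point above the interior of the Tits cone, for all spectral parameters in the Godement range. We compare the sum over each Bruhat cell with a finite-dimensional integral, and so bound the series by an explicit product over the positive roots. Neither the constant term nor a measure on the pro-unipotent group is needed.
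\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The first question about an Eisenstein series is where it converges. For reductive groups the answer is Godement's criterion, which is the starting point of the theory of Langlands \cite{La1,La2} and of its function field counterpart, due to Harder \cite{Ha}.

For affine Kac--Moody groups, convergence was studied by Garland \cite{G04,G06} over $\mathbb R$, by Liu \cite{Liu} over number fields, and by Lee--Lombardo \cite{LL} over function fields. Carbone--Lee--Liu \cite{CLL} obtained almost everywhere convergence for rank $2$ hyperbolic groups over $\mathbb R$. Carbone--Garland--Lee--Liu--Miller \cite{CGLLM} extended this to symmetrizable groups, and proved everywhere convergence under a combinatorial hypothesis on the roots.

Over function fields, everywhere convergence without that hypothesis is the main theorem of Lee--Liu--Oliver \cite{LLO}. Their argument, the only one known to us in this generality, is indirect. They integrate the series against a projective limit measure on an arithmetic quotient of the pro-unipotent group. The resulting constant term converges by an analogue of \cite[Theorem~3.5]{CGLLM}, a theorem which rests on a lemma of Looijenga. This gives convergence almost everywhere. They then argue that divergence at one point would spread to a set of positive measure.

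In this paper we estimate the series directly at the given point. A Bruhat cell has one coordinate for each root in an inversion set, and the unipotent group acts on these coordinates triangularly with respect to height. The sum over the rational points of the cell can therefore be compared with an integral one variable at a time. The resulting bound is a product over the inversion set. Summing it over \emph{all} finite sets of positive roots gives an infinite product, whose convergence comes down to a geometric series. Thus the projective limit measure, the constant term, Looijenga's lemma, almost everywhere convergence and the set of positive measure all drop out of the proof.

To state the result, let $G$ be the Kac--Moody group attached to a non-singular symmetrizable generalized Cartan matrix, as in \cite{LLO}. Let $F$ be a global function field with ad\`ele ring $\A$, and let $G_\A=U_\A H_\A\K$ be the Iwasawa decomposition. Write $\Phi_+$ for the set of positive roots, taken without multiplicities, $\rho$ for the Weyl vector, and $\mathcal C^*$ for the cone of strictly dominant weights. Let $H_{\mathfrak C}$ be the part of $H_\A$ lying above the interior $\mathfrak C$ of the Tits cone.

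\begin{theorem}\label{thm:intro}
Let $\lambda\in\mathfrak h^*_{\mathbb C}$ with $\mathrm{Re}(\lambda-\rho)\in\mathcal C^*$. Then the Eisenstein series $E_\lambda$ is absolutely convergent at every $g=uhk\in U_\A H_{\mathfrak C}\K$. Moreover, there are constants $C>0$ and $\tau>1$, depending only on $F$ and $\lambda$, such that
\[
|E_\lambda(uhk)|\ \le\ h^{\mathrm{Re}\,\lambda+\rho}\prod_{\alpha\in\Phi_+}\bigl(1+C\max(h^{-\alpha},h^{-\tau\alpha})\bigr)\ <\ \infty .
\]
\end{theorem}

Several ingredients are borrowed. Averaging each term over a compact set is Godement's classical device, and the set we use is a finite-dimensional piece of the group $h(U_\A\cap\K)h^{-1}$ that appears in \cite{LLO}. Cell-by-cell estimates occur in \cite{G06,CGLLM}. Lemma~\ref{lem:GK} is the usual Gindikin--Karpelevich computation \cite{La1}. The perturbation in Lemma~\ref{lem:roots}, and the idea of distributing constants over an inversion set, come from the proof of \cite[Theorem~3.5]{CGLLM}. Triangularity by height is familiar from the unipotent subgroups of Chevalley groups.

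The closest precedent for our comparison of a sum with an integral is the rank one estimate \cite[Lemma~4.1]{CGLLM}. In that paper it is iterated along a reduced word, and this is where the hypothesis on the roots enters. We use two different orders instead: we pass from the sum to the integral in order of height, and use the reduced word only to evaluate the integral.

The paper is arranged as follows. Section~\ref{sec:prelim} lists the standard facts about Kac--Moody groups that we assume. In Section~\ref{sec:eis} we define the series and split it along Bruhat cells. In Section~\ref{sec:conv} we prove the triangularity statement (Lemma~\ref{lem:tri}) and deduce Theorem~\ref{thm:intro}. No result of \cite{LLO} or \cite{CGLLM} is assumed.

\section{Preliminaries}\label{sec:prelim}

This section sets up the groups, which are those of \cite{LLO}, and coordinates on their Bruhat cells.

Let $\mathfrak g_{\mathbb C}$ be the Kac--Moody algebra of a non-singular symmetrizable generalized Cartan matrix indexed by $I=\{1,\dots,n\}$. It has Cartan subalgebra $\mathfrak h_{\mathbb C}$, simple roots $\alpha_i$, simple coroots $\alpha_i^\vee$, Chevalley generators $e_i,f_i$, and set of roots $\Phi_+\sqcup\Phi_-$. Its Weyl group $W$ is generated by the simple reflections $w_i$. The real spans of the $\alpha_i^\vee$ and of the $\alpha_i$ are $\mathfrak h_{\mathbb R}$ and $\mathfrak h_{\mathbb R}^*$. Put $Q_+=\sum_i\Z_{\ge0}\alpha_i$. Define $\rho$ and $\rho^\vee$ by $\langle\rho,\alpha_i^\vee\rangle=\langle\alpha_i,\rho^\vee\rangle=1$, and put $\hgt\nu=\langle\nu,\rho^\vee\rangle$. Set
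\begin{gather*}
\bar{\mathcal C}=\{x\in\mathfrak h_{\mathbb R}:\langle\alpha_i,x\rangle\ge0,\ i\in I\},\qquad
\mathfrak C=\mathrm{int}\Bigl(\bigcup_{w\in W}w\bar{\mathcal C}\Bigr),\\
\mathcal C^*=\{\lambda\in\mathfrak h^*_{\mathbb R}:\langle\lambda,\alpha_i^\vee\rangle>0,\ i\in I\}.
\end{gather*}

For each $w\in W$ fix a reduced word $w=w_{i_1}\cdots w_{i_\ell}$. By \cite[Lemma~1.3.14]{Ku}, the inversion set $\Phi_w=\Phi_+\cap w^{-1}\Phi_-$ consists of the $\ell$ distinct roots
\[
\beta_j=w_{i_\ell}\cdots w_{i_{j+1}}\alpha_{i_j},\qquad 1\le j\le\ell .
\]
It determines $w$: if $\Phi_w=\Phi_{w'}$, then $w'w^{-1}$ preserves $\Phi_+$ and so has length $0$. Telescoping the relations $w_i\lambda=\lambda-\langle\lambda,\alpha_i^\vee\rangle\alpha_i$ gives
\begin{equation}\label{eq:telescope}
w^{-1}\lambda=\lambda-\sum_{j=1}^\ell\langle\lambda,\alpha_{i_j}^\vee\rangle\,\beta_j .
\end{equation}

Let $V$ be the irreducible module with regular dominant integral highest weight $\Lambda$ and highest weight vector $\bv$. Let $V_\Z$ be the lattice generated from $\bv$ by the divided powers $e_i^{(m)}$ and $f_i^{(m)}$. It is the direct sum of its weight spaces, and the one of weight $\Lambda-m\alpha_i$ is $\Z f_i^{(m)}\bv$. Fix a basis of $V_\Z$ consisting of weight vectors. For a field $\Bbbk$ put $V_\Bbbk=\Bbbk\otimes V_\Z$. If $T$ is an endomorphism of $V_\Bbbk$, we write $T[\nu]$ for its \emph{component of degree} $\nu$, that is, the part taking weight $\mu$ to weight $\mu+\nu$ for every $\mu$.

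The Kac--Moody group $G_\Bbbk$ of \cite{CG} is the completion, for pointwise convergence on the discrete set $V_\Bbbk$, of the group generated by
\[
u_i(x)=\sum_{m\ge0}x^me_i^{(m)},\qquad u_{-i}(x)=\sum_{m\ge0}x^mf_i^{(m)}\qquad(i\in I,\ x\in\Bbbk).
\]
These are the images of the elementary matrices under a homomorphism $SL_2(\Bbbk)\to G_\Bbbk$, one for each $i$. Let $\dot w_i$ and $h_i(t)$ be the images of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $\mathrm{diag}(t,t^{-1})$. Let $H_\Bbbk$ be the group generated by the $h_i(t)$, let $U_\Bbbk$ be the closed subgroup generated by the positive real root groups, and let $B_\Bbbk=H_\Bbbk\ltimes U_\Bbbk$ be the Borel subgroup. For $w$ as above and $x\in\Bbbk^\ell$, put
\[
\dot w=\dot w_{i_1}\cdots\dot w_{i_\ell},\qquad
\gamma_w(x)=\dot w_{i_1}u_{i_1}(x_1)\cdots\dot w_{i_\ell}u_{i_\ell}(x_\ell).
\]
We use three standard facts.
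\begin{enumerate}
\item[(G1)] The element $h=\prod_ih_i(t_i)$ acts in weight $\mu$ by the scalar $\mu(h)=\prod_it_i^{\langle\mu,\alpha_i^\vee\rangle}$. The element $\dot w$ comes from an automorphism of $V_\Z$ and takes weight $\mu$ to weight $w\mu$.
\item[(G2)] If $b\in B_\Bbbk$, then $b[\nu]=0$ for $\nu\notin Q_+$, and $b\in U_\Bbbk$ if and only if $b[0]=1$.
\item[(G3)] $G_\Bbbk=\bigsqcup_{w\in W}B_\Bbbk\dot wB_\Bbbk$, and $B_\Bbbk\dot wB_\Bbbk=B_\Bbbk\,\gamma_w(\Bbbk^\ell)$.
\end{enumerate}
The first two are read off from the generators. The third is the Bruhat decomposition for the Tits system of \cite[Theorem~6.1]{CG}, combined with $B_\Bbbk\dot w_iB_\Bbbk=B_\Bbbk\dot w_iu_i(\Bbbk)$; compare \cite[\S4.2.6]{PP}.

Put $m_j=\dot w_{i_{j+1}}\cdots\dot w_{i_\ell}$ and $Y_j=m_j^{-1}e_{i_j}m_j$. Moving the $\dot w_{i_j}$ to the left gives
\begin{equation}\label{eq:nw}
\gamma_w(x)=\dot w\,n_w(x),\qquad n_w(x)=\exp(x_1Y_1)\cdots\exp(x_\ell Y_\ell).
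\end{equation}
Here $\exp(xY_j)=\sum_mx^mY_j^{(m)}$, and $Y_j^{(m)}$ is an endomorphism of $V_\Z$ of degree $m\beta_j$. For $m=\langle\Lambda,\alpha_i^\vee\rangle\ge1$ we have $e_if_i^{(m)}\bv=f_i^{(m-1)}\bv$, which generates a direct summand of $V_\Z$. Hence there are $\mathbf a_j\in V_\Z$ and $\phi_j\in\mathrm{Hom}(V_\Z,\Z)$ with
\begin{equation}\label{eq:entry}
\phi_j(Y_j\mathbf a_j)=1 .
\end{equation}

Now let $F$ be the function field of a smooth projective curve $X$, with field of constants $\mathbb F_q$. At a place $v$ we have the completion $F_v$, its ring of integers $\cO_v$, the order $q_v$ of the residue field, and the normalized absolute value $|\cdot|_v$. Write $|\cdot|$ for the idelic norm. We give $\A$ the Haar measure in which $\cO=\prod_v\cO_v$ has volume $1$.

Abbreviate $G_{F_v}$ to $G_v$, and similarly for its subgroups. Let $K_v$ be the closed subgroup generated by the $u_{\pm i}(\cO_v)$. It preserves $\cO_v\otimes V_\Z$, and it contains $\dot w$ and $n_w(\cO_v^\ell)$. For $x\ne0$, a matrix multiplication in $SL_2$ shows that
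\begin{equation}\label{eq:sl2}
\dot w_iu_i(x)=u_i(-x^{-1})\,h_i(-x^{-1})\,u_{-i}(x^{-1}).
\end{equation}
Thus $B_v\dot w_iB_v\subset B_vK_v$, and (G3) gives $G_v=U_vH_vK_v$ by induction on length. Let $G_\A,B_\A,U_\A,H_\A$ be the restricted products of the local groups with respect to their intersections with $K_v$, and let $\K=\prod_vK_v$. Then $G_\A=U_\A H_\A\K$.

\section{Kac--Moody Eisenstein series}\label{sec:eis}

Here we define the series, split it along Bruhat cells, and record the one property of the Tits cone that will be needed.

We first check that the Iwasawa decomposition determines the size of the torus component. Give $V_{F_v}$ and $\bigwedge^2V_{F_v}$ the sup norms attached to integral bases; these are $K_v$-invariant. Let $\mathbf x$ be one of the vectors $\bv$ and $\bv\wedge f_i\bv$, and let $\mu$ be its weight. By (G2), $U_v$ fixes $\mathbf x$. So for $g=uhk\in U_vH_vK_v$ with $h=\prod_ih_i(t_i)$, we have
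\[
\|g^{-1}\mathbf x\|=|\mu(h)|_v^{-1}.
\]
The weights $\Lambda$ and $2\Lambda-\alpha_i$ span $\mathfrak h^*_{\mathbb R}$. Hence each $|t_i|_v$ is a fixed product of real powers of these norms. In particular it depends only on $g$, and it equals $1$ when $g\in K_v$.

For $h=\prod_ih_i(t_i)\in H_\A$ and $\lambda\in\mathfrak h^*_{\mathbb C}$, the $t_i$ are therefore id\`eles, and we may define
\[
\log h=\sum_{i\in I}\log|t_i|\,\alpha_i^\vee,\qquad h^\lambda=e^{\langle\lambda,\log h\rangle},\qquad
\varphi_\lambda(uhk)=h^{\lambda+\rho}\quad(u\in U_\A,\ k\in\K).
\]
We put $H_{\mathfrak C}=\{h\in H_\A:\log h\in\mathfrak C\}$. The norm formula also shows that $x\mapsto\varphi_\lambda(\gamma_w(x)g)$ is continuous on $\A^\ell$ for each $g\in G_\A$, because $\gamma_w(x)^{-1}\mathbf x$ is polynomial in $x$. For real $\lambda$ this function is positive, so Tonelli's theorem applies to all the sums and integrals below.

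\begin{definition}
Let $\Gamma$ be the group of elements of $G_F$ whose diagonal image in $\prod_vG_v$ lies in $G_\A$. The \emph{Eisenstein series} with parameter $\lambda\in\mathfrak h_{\mathbb C}^*$ is
\[
E_\lambda(g)=\sum_{\gamma\in(\Gamma\cap B_\A)\backslash\Gamma}\varphi_\lambda(\gamma g),\qquad g\in G_\A .
\]
\end{definition}

By the product formula, each term depends only on the coset of $\gamma$. By (G3), any $\gamma\in\Gamma$ has the form $b\,\gamma_w(\xi)$ with $b\in B_F$ and $\xi\in F^\ell$. Since $\xi$ is integral at almost all places, $\gamma_w(\xi)\in\Gamma$, and so $b\in\Gamma\cap B_\A$. Every coset thus contains some $\gamma_w(\xi)$. For real $\lambda$ it follows that
\begin{equation}\label{eq:cells}
E_\lambda(g)\le\sum_{w\in W}E_{\lambda,w}(g),\qquad\text{where}\quad
E_{\lambda,w}(g)=\sum_{\xi\in F^{\ell}}\varphi_\lambda(\gamma_w(\xi)g).
\end{equation}

\begin{lemma}\label{lem:roots}
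If $h\in H_{\mathfrak C}$, then $\sum_{\alpha\in\Phi_+}h^{-\alpha}<\infty$.
\end{lemma}

\begin{proof}
As $\mathfrak C$ is open, there are $\varepsilon>0$ and $w\in W$ with $w(\log h-\varepsilon\rho^\vee)\in\bar{\mathcal C}$. If $\alpha\in\Phi_+$ lies outside the finite set $\Phi_w$, then $w\alpha$ is positive, so $\langle\alpha,\log h\rangle\ge\varepsilon\hgt\alpha$. These roots contribute at most $\sum_{\nu\in Q_+}e^{-\varepsilon\hgt\nu}=(1-e^{-\varepsilon})^{-n}$.
\end{proof}

\section{Everywhere convergence}\label{sec:conv}

We now bound each $E_{\lambda,w}$ and add up the bounds. The argument rests on the following lemma.

\begin{lemma}\label{lem:tri}
Let $w\in W$ and $u\in U_\A$. There are polynomials $p_1,\dots,p_\ell$ over $\A$, with $p_j$ involving only the variables $x_r,y_r$ for which $\hgt\beta_r<\hgt\beta_j$, such that
\[
\gamma_w(x)\,u\,n_w(y)\ \in\ U_\A\,\gamma_w\bigl(x+y+p(x,y)\bigr)\qquad\text{for all }x,y\in\A^\ell .
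\]
\end{lemma}

\begin{proof}
Work first at one place $v$. By (G3), $\gamma_w(x)\,u\,n_w(y)=b\,\gamma_w(z)$ for some $b\in B_v$ and $z\in F_v^\ell$. By \eqref{eq:nw} this reads
\[
n_w(x)\,u\,n_w(y)\,n_w(z)^{-1}=\dot w^{-1}b\,\dot w .
\]
The component of degree $\nu$ of the right side is $\dot w^{-1}b[w\nu]\dot w$. Taking $\nu=0$ gives $b[0]=1$, so $b\in U_v$. For $\nu=\beta_j$ the component vanishes by (G2), since $w\beta_j$ is negative.

Now expand the left side in degree $\beta_j$. Each of its factors has components only in degrees belonging to $Q_+$, and its component of degree $0$ is $1$. Each occurrence of $x_r$, $y_r$ or $z_r$ contributes $\beta_r$ to the degree. So a variable with $\hgt\beta_r\ge\hgt\beta_j$ can occur in a term only if it accounts for the whole degree, which forces $r=j$. Therefore
\[
(x_j+y_j-z_j)Y_j+R_j=0,
\]
where $R_j$ is a polynomial in the $x_r,y_r,z_r$ with $\hgt\beta_r<\hgt\beta_j$. Its coefficients are finite sums of operators $S\,u[\nu]\,S'$, with $S,S'\in\mathrm{End}(V_\Z)$ and $\nu$ independent of $v$. By \eqref{eq:entry},
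\[
z_j=x_j+y_j+\phi_j(R_j\mathbf a_j).
\]
Eliminating the $z_r$ on the right by induction on height, we get $z_j=x_j+y_j+p_j(x,y)$ with $p_j$ of the required form.

The coefficients of $p_j$ are integer polynomials, independent of $v$, in finitely many matrix entries of $u$. As $v$ varies these entries form ad\`eles, because $u_v\in K_v$ for almost all $v$. Hence $p_j$ has coefficients in $\A$ and $z\in\A^\ell$. It follows that $b=(b_v)$ lies in $G_\A$, and thus in $U_\A$.
\end{proof}

\begin{proposition}\label{prop:compare}
For $\lambda\in\mathfrak h^*_{\mathbb R}$, $w\in W$ and $uhk\in U_\A H_\A\K$, we have
\[
E_{\lambda,w}(uhk)\ \le\ \Bigl(\prod_{j=1}^\ell\max(q,h^{-\beta_j})\Bigr)\int_{\A^\ell}\varphi_\lambda(\gamma_w(z)h)\,dz .
\]
\end{proposition}

\begin{proof}
Put $f(z)=\varphi_\lambda(\gamma_w(z)h)$, $L_j=\beta_j(h)\cO$ and $L=L_1\times\dots\times L_\ell$. For $y\in L$ we have $h^{-1}n_w(y)h\in n_w(\cO^\ell)\subset\K$. So Lemma~\ref{lem:tri} gives
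\[
\varphi_\lambda(\gamma_w(\xi)uhk)=\varphi_\lambda(\gamma_w(\xi)\,u\,n_w(y)\,h)=f\bigl(\xi+y+p(\xi,y)\bigr).
\]
Averaging over $y$ and summing over $\xi$, we obtain
\begin{equation}\label{eq:average}
E_{\lambda,w}(uhk)=\frac1{\vol L}\sum_{\xi\in F^\ell}\int_Lf\bigl(\xi+y+p(\xi,y)\bigr)\,dy .
\end{equation}

The group $F\cap L_j$ is the space of sections of a line bundle on $X$ of degree $d$, where $q^d=\vol L_j=h^{\beta_j}$. Its dimension is at most $\max(d+1,0)$, so $\#(F\cap L_j)\le\max(qh^{\beta_j},1)$. The translates $\xi+L_j$ with $\xi\in F$ cover each point of $\A$ at most this many times. Hence, for any measurable $\psi\ge0$ on $\A$ and any $a\in\A$,
\begin{equation}\label{eq:onevar}
\frac1{\vol L_j}\sum_{\xi_j\in F}\int_{L_j}\psi(\xi_j+y_j+a)\,dy_j\ \le\ \max(q,h^{-\beta_j})\int_\A\psi(z_j)\,dz_j .
\end{equation}

Apply \eqref{eq:onevar} to the pairs $(\xi_j,y_j)$ in \eqref{eq:average} in order of decreasing $\hgt\beta_j$, breaking ties arbitrarily. When we reach the index $j$, the arguments of $f$ of greater height have already been replaced by free variables $z_r$. The pair $(\xi_j,y_j)$ then occurs only in the $j$th argument $\xi_j+y_j+p_j$, and it does not occur in $p_j$. So \eqref{eq:onevar} applies with $a=p_j$, all other variables being held fixed. After $\ell$ steps we have the stated inequality.
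\end{proof}

To evaluate the integral, define for $s>1$
\[
c(s)=\int_\A\prod_v\max(1,|x_v|_v)^{-s-1}\,dx=\prod_v\frac{1-q_v^{-s-1}}{1-q_v^{-s}}=\frac{\zeta_X(s)}{\zeta_X(s+1)},
\]
where $\zeta_X$ is the zeta function of $X$. The last expression shows that $c(s)$ is finite, and the first that it decreases as $s$ increases.

\begin{lemma}\label{lem:GK}
Let $\lambda\in\mathfrak h_{\mathbb R}^*$ satisfy $\langle\lambda,\alpha_i^\vee\rangle\ge\sigma>1$ for all $i\in I$. Then, for $w\in W$ and $h\in H_\A$,
\[
\int_{\A^\ell}\varphi_\lambda(\gamma_w(z)h)\,dz\ \le\ c(\sigma)^\ell\,h^{w^{-1}\lambda+\rho}.
\]
\end{lemma}

\begin{proof}
We claim that for $\mu\in\mathfrak h^*_{\mathbb R}$ with $s=\langle\mu,\alpha_i^\vee\rangle>1$ and for any $g\in G_\A$,
\begin{equation}\label{eq:rankone}
\int_\A\varphi_\mu(\dot w_iu_i(x)g)\,dx=c(s)\,\varphi_{w_i\mu}(g).
\end{equation}
Write $g=utk$ with $u\in U_\A$, $t\in H_\A$ and $k\in\K$. By Lemma~\ref{lem:tri} with $w=w_i$ and $y=0$, the factor $u$ only translates $x$ by a constant, so we may take $g=t$. By (G1),
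\[
\dot w_iu_i(x)t=(\dot w_it\dot w_i^{-1})\,\dot w_iu_i(\alpha_i(t)^{-1}x).
\]
The integral is therefore $t^{w_i(\mu+\rho)+\alpha_i}\int_\A\varphi_\mu(\dot w_iu_i(x))\,dx$, and the exponent equals $w_i\mu+\rho$. Using \eqref{eq:sl2} at the places where $|x_v|_v>1$, we find $\varphi_\mu(\dot w_iu_i(x))=\prod_v\max(1,|x_v|_v)^{-s-1}$. This proves \eqref{eq:rankone}.

Now integrate over $z_1,\dots,z_\ell$ in this order. At the $j$th step we use \eqref{eq:rankone} with $i=i_j$ and $\mu=w_{i_{j-1}}\cdots w_{i_1}\lambda$. Then $s=\langle\lambda,w_{i_1}\cdots w_{i_{j-1}}\alpha_{i_j}^\vee\rangle$. The coroot here is positive because the word is reduced, so $s\ge\sigma$ and $c(s)\le c(\sigma)$. After the last step we are left with $\varphi_{w^{-1}\lambda}(h)=h^{w^{-1}\lambda+\rho}$.
\end{proof}

It remains to sum over the Weyl group.

\begin{theorem}[Theorem~\ref{thm:intro}]\label{thm:main}
Let $\lambda\in\mathfrak h_{\mathbb C}^*$, and suppose that $s_i=\mathrm{Re}\langle\lambda,\alpha_i^\vee\rangle>1$ for all $i\in I$. Put $C=q\,c(\min_is_i)$ and $\tau=1+\max_is_i$. Then, for every $g=uhk\in U_\A H_{\mathfrak C}\K$,
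\[
\sum_{\gamma\in(\Gamma\cap B_\A)\backslash\Gamma}|\varphi_\lambda(\gamma g)|\ \le\ h^{\mathrm{Re}\,\lambda+\rho}\prod_{\alpha\in\Phi_+}\bigl(1+C\max(h^{-\alpha},h^{-\tau\alpha})\bigr)\ <\ \infty .
\]
\end{theorem}

\begin{proof}
Since $|\varphi_\lambda|=\varphi_{\mathrm{Re}\,\lambda}$, we may take $\lambda$ real. Put $\sigma=\min_is_i$ and $\delta_\alpha=C\max(h^{-\alpha},h^{-\tau\alpha})$. Proposition~\ref{prop:compare}, Lemma~\ref{lem:GK} and \eqref{eq:telescope} give
\[
E_{\lambda,w}(g)\ \le\ h^{\lambda+\rho}\prod_{j=1}^\ell c(\sigma)\max(q,h^{-\beta_j})\,h^{-s_{i_j}\beta_j}\ \le\ h^{\lambda+\rho}\prod_{\alpha\in\Phi_w}\delta_\alpha .
\]
For the second inequality, note that $\max(q,r)\,r^{s_i}$ is at most $qr$ when $0<r\le1$, and at most $qr^\tau$ when $r\ge1$. The sets $\Phi_w$ are distinct finite subsets of $\Phi_+$, so \eqref{eq:cells} yields
\[
E_\lambda(g)\ \le\ h^{\lambda+\rho}\sum_{\substack{S\subset\Phi_+\\ S\text{ finite}}}\ \prod_{\alpha\in S}\delta_\alpha\ =\ h^{\lambda+\rho}\prod_{\alpha\in\Phi_+}(1+\delta_\alpha).
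\]
By Lemma~\ref{lem:roots}, we have $\delta_\alpha=Ch^{-\alpha}$ for all but finitely many $\alpha$, and $\sum_\alpha\delta_\alpha<\infty$. The product is therefore finite.
\end{proof}

\begin{remark}
Inequality \eqref{eq:onevar} needs only a bound on how often the translates $\xi+L_j$ overlap. They need not cover $\A$, and for this reason the genus of $X$ plays no role. By contrast, the proof of \cite[Lemma~4.1]{LLO}, in the version cited below, starts from a fundamental domain for $\A/F$ inside $\cO$. Since $\A/(F+\cO)\cong H^1(X,\cO_X)$, such a domain exists only in genus $0$.
\end{remark}

\begin{thebibliography}{CGLLM}

\bibitem[CG]{CG} L. Carbone and H. Garland, \emph{Existence of lattices in Kac--Moody groups over finite fields}, Commun. Contemp. Math. \textbf{5} (2003), 813--867.

\bibitem[CGLLM]{CGLLM} L. Carbone, H. Garland, K.-H. Lee, D. Liu and S. D. Miller, \emph{On the convergence of Kac--Moody Eisenstein series}, Amer. J. Math.; arXiv:2005.13636.

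\bibitem[CLL]{CLL} L. Carbone, K.-H. Lee and D. Liu, \emph{Eisenstein series on rank $2$ hyperbolic Kac--Moody groups}, Math. Ann. \textbf{367} (2017), 1173--1197.

\bibitem[G04]{G04} H. Garland, \emph{Certain Eisenstein series on loop groups: convergence and the constant term}, in: Algebraic groups and arithmetic, Tata Inst. Fund. Res., Mumbai, 2004, 275--319.

\bibitem[G06]{G06} H. Garland, \emph{Absolute convergence of Eisenstein series on loop groups}, Duke Math. J. \textbf{135} (2006), 203--260.

\bibitem[Ha]{Ha} G. Harder, \emph{Chevalley groups over function fields and automorphic forms}, Ann. of Math. (2) \textbf{100} (1974), 249--306.

\bibitem[Ku]{Ku} S. Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Progress in Mathematics \textbf{204}, Birkh\"auser, 2002.

\bibitem[La1]{La1} R. P. Langlands, \emph{Euler products}, Yale University Press, 1971.

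\bibitem[La2]{La2} R. P. Langlands, \emph{On the functional equations satisfied by Eisenstein series}, Lecture Notes in Mathematics \textbf{544}, Springer, 1976.

\bibitem[LLO]{LLO} K.-H. Lee, D. Liu and T. Oliver, \emph{Convergence of Kac--Moody Eisenstein series over a function field}, arXiv:2203.08628 (2022).

\bibitem[LL]{LL} K.-H. Lee and P. Lombardo, \emph{Eisenstein series on affine Kac--Moody groups over function fields}, Trans. Amer. Math. Soc. \textbf{366} (2014), 2121--2165.

\bibitem[Liu]{Liu} D. Liu, \emph{Eisenstein series on loop groups}, Trans. Amer. Math. Soc. \textbf{367} (2015), 2079--2135.

\bibitem[PP]{PP} M. Patnaik and A. Pusk\'as, \emph{Metaplectic covers of Kac--Moody groups and Whittaker functions}, Duke Math. J. \textbf{168} (2019), 553--653; arXiv:1703.05265.

\end{thebibliography}

\end{document}
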